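\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\W}{\dot W}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega_{n-1}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Mass, capacity and the boundary Dirac eigenvalue]{A sharp inequality between mass, capacity and the first boundary Dirac eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$, $n\geq3$, be a spin asymptotically flat manifold with nonnegative scalar curvature, whose compact boundary has mean curvature $H$, capacity $\C$ and first Dirac eigenvalue $\lambda_1>0$. We prove that if $H\leq2\kappa\lambda_1$ with $0\leq\kappa\leq1$, then the ADM mass is at least $(1-\kappa)\,\C$. For $\kappa<1$, equality characterizes Schwarzschild exteriors. The endpoints $\kappa=1$ and $\kappa=0$ are Herzlich's positive mass theorem and Bray's mass-capacity inequality. The result holds under a weaker, conformally invariant hypothesis, for which the mass-to-capacity ratio is unbounded below as soon as $\kappa>1$. We also obtain a version without spin assumption and a Penrose inequality for non-minimal boundaries in all dimensions.
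\end{abstract}

\subjclass{53C21, 53C27, 53E10, 83C40}
\maketitle

\section{Introduction}

By the Positive Mass Theorem (PMT), a complete asymptotically flat manifold with nonnegative scalar curvature has nonnegative ADM mass. This is due to Schoen and Yau \cite{SY79} in low dimensions and to Witten \cite{Wit} for spin manifolds; see \cite{SY22,BW} for the general case. In the presence of an inner boundary, the conclusion requires an upper bound on the mean curvature. This paper determines how much mass is forced when that bound holds with room to spare.

Throughout, $(M^n,g)$, $n\geq3$, is a complete asymptotically flat manifold with nonnegative scalar curvature and nonempty compact boundary $\Sigma$, possibly disconnected. We write $m$ for its mass, $\phi$ for the boundary capacity potential and $\C$ for the capacity of $\Sigma$ (see Appendix \ref{AppMass}). The induced metric on $\Sigma$ is $\gamma$, the unit normal pointing into $M$ is $\nu$, and $H=\dv_\Sigma\nu$. If $M$ is spin, $\lambda_1(\gamma)$ is the least absolute value of an eigenvalue of the Dirac operator of $(\Sigma,\gamma)$ for the induced spin structure. Finally,
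\[
\beta:=\frac{n-2}{n-1}.
\]
Our starting point is the following pair of results.

\begin{theorem}[\cite{Her97,Her02}]\label{Herzlich}
If $M$ is spin and $H\leq2\lambda_1(\gamma)$, then $m\geq0$.
\end{theorem}

\begin{theorem}[\cite{Bray}, {\cite[Theorems 1.5 and 5.1]{HM}}]\label{BHM}
If $\beta H\leq\frac{2c}{1+c}|\nabla\phi|$ on $\Sigma$ for a constant $c>-1$, then $m\geq(1-c)\,\C$. Equality holds only if $(M,g)$ is the exterior of a rotationally symmetric sphere in a Schwarzschild manifold.
\end{theorem}

Comparing these statements, Raulot \cite{Rau} bounded $\lambda_1(\gamma)$ from below in terms of $H$ and $|\nabla\phi|$, and raised the problem of relating $\lambda_1(\gamma)$ to the capacity itself. He found such a relation when $|\nabla\phi|$ is constant on $\Sigma$. He also deduced mass-capacity inequalities from Theorem \ref{Herzlich} under a pointwise condition on $|\nabla\phi|$. Except for Bray's case $H\leq0$, all these hypotheses involve $\nabla\phi$, and hence the geometry of the whole of $M$.

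In dimension three there is a bound that uses the boundary data alone. Extending work of Bray and Miao \cite{BM}, Miao \cite[Theorem 7.4]{Miao22} proved that
\begin{equation}\label{Miao}
\frac m\C\geq1-\Big(\frac1{16\pi}\int_\Sigma H^2\,d\mu_\gamma\Big)^{1/2}
\end{equation}
if $M^3$ is orientable, $\Sigma$ is connected and $H_2(M,\Sigma)=0$. The proof depends on the Gauss--Bonnet formula for level sets.

We give a sharp relation between $m$, $\C$, $H$ and the Dirac spectrum, in every dimension and with no condition on $\nabla\phi$. Call a smooth function $U$ on $\Sigma$ \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(D)] $M$ is spin, $U>0$ and $\lambda_1(U^2\gamma)\geq\frac12$;
\item[(F)] $U\geq0$, and $(\Sigma,\gamma)$ bounds a compact Riemannian manifold with nonnegative scalar curvature and boundary mean curvature $U$.
\end{enumerate}
The main examples of (D) are the constant $U=2\lambda_1(\gamma)$ and the function $U=2\lambda_1(H^2\gamma)H$, whenever they are positive. Condition (F) is the fill-in condition studied in \cite{Jau,MMT}. It needs no spin structure, but its use relies on the PMT in dimension $n$.

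\begin{theorem}\label{Main}
Suppose that $H\leq\kappa U$, where $U$ is admissible and $\kappa\in[0,1]$. Then
\begin{equation}\label{MainIneq}
m\geq(1-\kappa)\,\C .
\end{equation}
If $\kappa<1$ and equality holds, then $(M,g)$ is a Schwarzschild exterior of positive mass whose lapse function equals $\kappa$ on $\Sigma$.
\end{theorem}

These exteriors do give equality (Appendix \ref{AppSchw}). The case $\kappa=1$ contains Theorem \ref{Herzlich}, and the case $\kappa=0$ is Bray's inequality. A conformal change also recovers the inequalities of Theorem \ref{BHM} for spin manifolds and of \cite[Theorem 5.1]{Rau}; see Corollary \ref{Mixed}.

If $n=3$, $\Sigma$ is a sphere and $H>0$, then B\"ar's inequality \cite{Bar92} gives
\[
\kappa:=\frac1{2\lambda_1(H^2\gamma)}\leq\Big(\frac1{16\pi}\int_\Sigma H^2\,d\mu_\gamma\Big)^{1/2},
\]
with equality only if $H^2\gamma$ is round. Thus, for such boundaries, \eqref{MainIneq} improves \eqref{Miao} whenever the right-hand side of \eqref{Miao} is nonnegative. Theorem \ref{Main} can also be read as an eigenvalue estimate.

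\begin{corollary}\label{Eigen}
If $M$ is spin and $0\leq m<\C$, then
\[
2\lambda_1(\gamma)\leq\frac{\C}{\C-m}\,\max_\Sigma H,\qquad\text{and}\qquad
2\lambda_1(H^2\gamma)\leq\frac{\C}{\C-m}\quad\text{if }H>0 .
\]
For $m>0$, equality in either estimate occurs only for Schwarzschild exteriors.
\end{corollary}

The classical upper bounds of this type require special spinors on the ambient space \cite{Bar98}; here only the sign of the scalar curvature is used. Corollary \ref{Eigen} complements the lower bounds of Hijazi, Montiel and Zhang \cite{HMZ} and of Hijazi and Montiel \cite{HiMo}. The latter states that $2\lambda_1(H^2\gamma)\geq1$ for the mean convex boundary of a compact spin manifold with nonnegative scalar curvature.

Our estimate is asymptotically attained in every manifold of positive mass, and so it determines the mass.

\begin{corollary}\label{Sup}
If $M$ is spin and $m>0$, then
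\[
m=\sup_S\Big(1-\frac1{2\lambda_1(H_S^2\gamma_S)}\Big)\,\C(S),
\]
where $S$ ranges over the compact boundaries, with $H_S>0$, of the smooth connected domains of $M$ containing the end.
\end{corollary}

Inequality \eqref{Miao} remains valid when its right-hand side is negative. In contrast, $\kappa=1$ is a threshold for Theorem \ref{Main}.

\begin{theorem}\label{Threshold}
Let $n\geq3$ and $\kappa>1$. There are manifolds $(M^n,g)$ as above, with connected boundary and $0<H\leq\kappa U$ for a function $U$ satisfying both {\rm(D)} and {\rm(F)}, for which $m/\C$ is arbitrarily negative.
\end{theorem}

The method also bounds the area. Let $\mathcal A$ be the infimum of the areas of hypersurfaces enclosing $\Sigma$, so that $\mathcal A=|\Sigma|$ if $\Sigma$ is outer minimizing.

\begin{theorem}\label{Penrose}
Under the assumptions of Theorem \ref{Main},
\[
m\geq\frac{1-\kappa^2}2\Big(\frac{\mathcal A}{\om}\Big)^{\frac{n-2}{n-1}} .
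\]
\end{theorem}

For $\kappa=0$ this is the Riemannian Penrose inequality, known by the work of Huisken and Ilmanen \cite{HI}, Bray \cite{Bray}, Bray and Lee \cite{BL}, and Bi and Zhu \cite{BZ}. Earlier estimates for non-minimal boundaries include the Hawking mass bound of \cite{HI} for $n=3$ and the inequality of McCormick and Miao \cite{McM} for $n\leq7$. Schwarzschild exteriors give equality in Theorem \ref{Penrose}; we do not classify its equality case.

To prove Theorem \ref{Main}, we stretch $g$ in the direction normal to the inverse mean curvature flow of $\Sigma$ and apply a variational form of the PMT to the new metric. This bounds the mass from below by the integral of a quadratic form (Proposition \ref{Key}). For one explicit stretching factor the form is a sum of two squares, and one of them is the energy density of a test function for the capacity.

We use the elliptic regularization of Huisken and Ilmanen \cite{HI}, which avoids any regularity theory for the level sets. Changing the lapse of a foliation goes back to \cite{Bar93,ST}, and related deformations of the metric appear in \cite{BK}. Test functions built from the inverse mean curvature flow were used in \cite{BN,BM}. The combination of the PMT with a conformal boundary value problem follows \cite{Her97}.

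\section{A variational form of the positive mass theorem}

Let $\W$ be the completion, for the norm $\|\nabla\cdot\|_{L^2}$, of the smooth compactly supported functions or spinors on $M$. These need not vanish on $\Sigma$. By the Sobolev inequality, $\W$ embeds in $L^{2n/(n-2)}$ and in $W^{1,2}_{\rm loc}$.

\subsection{Spinors}
Suppose that $M$ is spin. Let $D$ be its Dirac operator and $\D$ the extrinsic Dirac operator of $\Sigma$ defined with the normal $\nu$. The operator $\D$ anticommutes with Clifford multiplication by $\nu$. By conformal covariance, $\lambda_1(U^2\gamma)$ is the least absolute value of an eigenvalue of $U^{-1}\D$, which is self-adjoint on $L^2(U\,d\mu_\gamma)$.

Put $q(\psi)=\int_\Sigma\langle\D\psi,\psi\rangle\,d\mu_\gamma$. Let $\psi_0$ be a spinor, possibly zero, that vanishes near $\Sigma$ and is constant near infinity in a frame induced by the chart. For $\psi\in\psi_0+\W$, Witten's identity \cite{Wit,Bar86,Her97} reads
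\begin{multline}\label{Witten}
\int_M\Big(|\nabla\psi|^2-|D\psi|^2+\frac{R_g}4|\psi|^2\Big)d\mu_g\\
=q(\psi)+\frac12\int_\Sigma H|\psi|^2d\mu_\gamma+\frac{(n-1)\om}2\,m\,|\psi_0(\infty)|^2 .
\end{multline}
We need a conformally invariant form of Theorem \ref{Herzlich}. The relevant boundary condition is not self-adjoint, so we include a proof.

\begin{lemma}\label{ConfHerz}
If $M$ is spin, $H>0$ and $\lambda_1(H^2\gamma)\geq\frac12$, then $m\geq0$.
\end{lemma}

\begin{proof}
The operator $\D$ is invertible. Let $X$ be the space of $H^{1/2}$ spinors on $\Sigma$, with norm $\|\xi\|^2=\int_\Sigma\langle|\D|\xi,\xi\rangle$. Let $X=X_+\oplus X_-$ and $X=B_+\oplus B_-$ be the splittings into positive and negative spectral subspaces of $\D$ and of $H^{-1}\D$, respectively. Both are $q$-orthogonal. Writing $\xi_\pm$ for the components in $X_\pm$, we have $q(\xi)=\|\xi_+\|^2-\|\xi_-\|^2$. Moreover
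\begin{equation}\label{Bpm}
\pm q(\xi)\geq\frac12\int_\Sigma H|\xi|^2d\mu_\gamma\qquad\text{for }\xi\in B_\pm .
\end{equation}

Since $q\leq0$ on $B_-$, the projection $B_-\to X_-$ is bounded below. An element of $X_-$ orthogonal to its range is $q$-orthogonal to $B_-$. It therefore lies in $B_+$, and so it vanishes. Hence $B_-$ is the graph of an operator $\mathcal K:X_-\to X_+$ of norm at most one.

For $t\in[0,1]$ define
\[
\mathcal P_t:\W\to L^2\oplus X_+,\qquad\mathcal P_t\psi=(D\psi,\ \psi_+-t\mathcal K\psi_-).
\]
If $\xi=\psi_+-t\mathcal K\psi_-$, then $q(\psi)\leq\|\xi\|^2+2\|\xi\|\|\psi_-\|$. So \eqref{Witten} and the trace inequality give
\[
\|\nabla\psi\|_{L^2}^2\leq C\big(\|\mathcal P_t\psi\|^2+\|\psi\|_{L^2(\Sigma)}^2\big).
\]
The trace map into $L^2(\Sigma)$ is compact. Thus each $\mathcal P_t$ is semi-Fredholm with finite-dimensional kernel, and its index does not depend on $t$.

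The case $t=0$ is the Atiyah--Patodi--Singer condition, which is self-adjoint because $\D$ is invertible. By elliptic regularity \cite{BC}, the cokernel of $\mathcal P_0$ is the space of smooth $L^2$ harmonic spinors with $\psi_+=0$. The Lichnerowicz formula with a cutoff shows that these belong to $\W$, hence to $\ker\mathcal P_0$. So the index is nonnegative. On the other hand, $\mathcal P_1$ is injective by \eqref{Witten} and \eqref{Bpm}. It is therefore onto.

Choose $\psi_0$ with $\psi_0(\infty)\neq0$. Since $D\psi_0\in L^2$, there is $\psi\in\psi_0+\W$ with $D\psi=0$ and $\psi|_\Sigma\in B_-$. Now \eqref{Witten} and \eqref{Bpm} give $m\geq0$.
\end{proof}

\subsection{The conformal energy}
Let $\hat g$ be a smooth metric on $M$ that induces $\gamma$ on $\Sigma$ and equals $g$ outside a compact set $K$. No sign is imposed on $R_{\hat g}$. Fix $\zeta\in C_c^\infty(M)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $K$. Put $c_n=4/\beta$ and
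\[
\E(f)=\int_M\big(c_n|\nabla f|_{\hat g}^2+\zeta R_{\hat g}f^2\big)d\mu_{\hat g}+2\int_\Sigma(U-H_{\hat g})f^2d\mu_\gamma .
\]

\begin{lemma}\label{Var}
If $U$ is admissible and $\E$ is coercive on $\W$, then there is $f\in1+\W$ with $\E(f)\leq2(n-1)\om m$.
\end{lemma}

\begin{proof}
Assume (D), and let $f$ be the unique minimizer of $\E$ on $1+\W$. It is smooth and solves
\[
c_n\Delta_{\hat g}f=\zeta R_{\hat g}f\ \text{ in }M,\qquad c_n\partial_{\hat\nu}f=2(U-H_{\hat g})f\ \text{ on }\Sigma,
\]
where $\hat\nu$ is the $\hat g$-unit normal pointing into $M$. Since $|f|$ is also a minimizer, $f\geq0$. The maximum principle and the Hopf lemma give $f>0$. Near infinity $f$ is harmonic, so $f=1+ar^{2-n}+o_2(r^{2-n})$. Integration by parts yields $\E(f)=-4(n-1)\om a$.

The metric $f^{4/(n-2)}\hat g$ has mass $m+2a$ and scalar curvature $f^{-4/(n-2)}(1-\zeta)R_g\geq0$. Its boundary metric $\gamma'$ and mean curvature $H'=f^{-2/(n-2)}U$ satisfy $H'^2\gamma'=U^2\gamma$. Lemma \ref{ConfHerz} gives $m+2a\geq0$, which is the claim.

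Assume (F), with fill-in $\Omega$. We now minimize $\E(f)+c_n\int_\Omega|\nabla f|^2$ on $M\cup_\Sigma\Omega$. The minimizer is positive, smooth up to $\Sigma$ on each side, and harmonic in $\Omega$. The minimum is again $-4(n-1)\om a$. After the conformal change by $f^{4/(n-2)}$, both sides have nonnegative scalar curvature. The transmission condition says that their mean curvatures along $\Sigma$ agree. The PMT with corners \cite{Miao02} gives $m+2a\geq0$.
\end{proof}

\section{Stretching the metric along the inverse mean curvature flow}

\subsection{The weak flow}
Extend $M$ across $\Sigma$ by attaching a compact manifold with an arbitrary metric. Let $u\geq0$ be the proper weak solution of the inverse mean curvature flow starting from $\Sigma$. It is locally Lipschitz and vanishes on $\Sigma$.

A small multiple of $\log r$ is a subsolution in the end. So by \cite[Theorem 3.1 and its proof, Lemmas 3.4 and 3.5]{HI}, there are numbers $\eps_i\downarrow0$ and smooth functions $u_i$, defined on compact domains exhausting $M$, such that:
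\begin{enumerate}[label=(\roman*)]
\item $u_i=0$ on $\Sigma$, $u_i\geq-\eps_i$, and
\[
\dv\frac{\nabla u_i}{\sqrt{|\nabla u_i|^2+\eps_i^2}}=\sqrt{|\nabla u_i|^2+\eps_i^2}\,;
\]
\item $u_i\geq c\log r-C$ in the end, with $c>0$ and $C$ independent of $i$;
\item on each compact subset of $M$, the $|\nabla u_i|$ are uniformly bounded and $u_i\to u$ uniformly.
\end{enumerate}

Put $\tau=\beta u$. A \emph{profile} is a smooth function $\sigma:[0,\infty)\to[1,\infty)$, equal to $1$ for large arguments, such that
\begin{equation}\label{Profile}
2\sigma'+\sigma(\sigma^2-1)\leq0 .
\end{equation}
With $\sigma$ and $\sigma'$ evaluated at $\tau$, we define
\begin{align}
Q_\sigma(w)&=\sigma^{-1}|\nabla w|^2-(\sigma-\sigma^{-1})\,w\langle\nabla w,\nabla\tau\rangle\label{Q}\\
&\qquad-\tfrac14(2\sigma'+\sigma-\sigma^{-1})\,w^2|\nabla\tau|^2\notag\\
&=\sigma^{-1}\big|\nabla w-\tfrac12(\sigma^2-1)w\nabla\tau\big|^2-\tfrac14\big(2\sigma'+\sigma(\sigma^2-1)\big)w^2|\nabla\tau|^2 .\label{Q2}
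\end{align}
For a profile, this is a nonnegative quadratic form in the pair $(\nabla w,w\nabla\tau)$.

\begin{proposition}\label{Key}
Let $U$ be admissible and let $\sigma$ be a profile with $\sigma(0)H\leq U$. Then there is $w\in1+\W$ such that
\[
\int_MQ_\sigma(w)\,d\mu_g\leq\frac{(n-2)\om}2\,m .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{Key}}
In Steps 1--4 we fix a large $i$, write $\eps=\eps_i$, and write $u$ for $u_i+\eps\geq0$. We write $\sigma$ for $\sigma(\beta u)$ and $\dot\sigma=\beta\sigma'(\beta u)$ for its derivative in $u$. By (ii), there is a smooth compact domain $K\supset\Sigma$, independent of $i$, such that $\sigma=1$ outside $K$ and near $\partial K\setminus\Sigma$. We extend $\sigma$ by $1$ to all of $M$. Set
\[
h=\sqrt{|\nabla u|^2+\eps^2},\qquad V=\frac{\nabla u}h,\qquad s=\frac\eps h ,
\]
so that $\dv V=h$, $|V|^2=1-s^2$ and $hs=\eps$. All constants below are independent of $i$.

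Call a function supported in $K$ \emph{negligible} if it has the form $\eps F(u,s)V(s)+O(\eps)$, where $F$ is smooth on $[0,\infty)\times[0,1]$, is independent of $i$, and vanishes for large $u$. This class is stable under multiplication by smooth functions of $(u,s)$. If $\tilde F=\int_0^sF\,ds$, then $FV(s)=\dv(\tilde FV)+O(1)$ by (iii). Integrating by parts and using the trace inequality, we see that every negligible $e$ satisfies
\begin{equation}\label{Negl}
\Big|\int_Me\,w^2d\mu_g\Big|\leq C\eps\|w\|_{W^{1,2}(K)}^2 .
\end{equation}

\medskip\noindent\emph{Step 1: a metric on $M\times\R$.}
Let $G_0=g+dz^2$. The level sets of $u-\eps z$ form a smooth foliation over $K$, with unit normal $\n=V-s\partial_z$, lapse $\mathcal N=1/h$ and mean curvature $h$. Let $A$ be their second fundamental form and $\Delta^T$ their Laplacian. Define
\[
G=G_0+(\sigma^2-1)\,\n^\flat\otimes\n^\flat .
\]
For $G$ the leaves have the same induced metric, lapse $\sigma\mathcal N$, and second fundamental form $A/\sigma$. We apply the formula
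\[
R_{G_0}=R_{\rm leaf}-2\n(h)-h^2-|A|^2-2\Delta^T\mathcal N/\mathcal N
\]
and its analogue for $G$. Subtracting, we obtain
\begin{multline}\label{RG0}
R_G-R_g=(1-\sigma^{-2})\big(2V(h)+h^2+|A|^2\big)+2\sigma^{-3}hV(\sigma)\\
-2\sigma^{-1}\Delta^T\sigma-4\sigma^{-1}\langle\nabla^T\sigma,\nabla^T\log\mathcal N\rangle .
\end{multline}

Let $Z=\partial_z+s\n$ be the tangential part of $\partial_z$. Then $|Z|^2=1-s^2$, and $Z$ acts as $sV$ on functions independent of $z$. Along a leaf, $\nabla^Tu=\eps Z$ and $\Delta^Tu=\eps\Delta^Tz=\eps hs=\eps^2$. Since $\mathcal N=s/\eps$, it follows that
\[
\Delta^T\sigma=O(\eps^2),\qquad\langle\nabla^T\sigma,\nabla^T\log\mathcal N\rangle=\eps\dot\sigma V(s).
\]
So the second line of \eqref{RG0} is negligible.

The leaves have dimension $n$, but we need the trace inequality of dimension $n-1$. Let $\Pi=\mathrm{Id}-Z\otimes Z$ on the tangent space of a leaf. We have
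\[
|\Pi|^2=n-1+s^4,\qquad A(Z,Z)=Z\langle\n,\partial_z\rangle=-sV(s).
\]
Expanding $|A-\frac h{n-1}\Pi|^2\geq0$ gives
\[
|A|^2\geq\frac{h^2}{n-1}+\frac{2\eps V(s)}{n-1}-\frac{\eps^2s^2}{(n-1)^2}.
\]
Finally, $V(h)+h^2=\dv(hV)=\Delta u$ and $hV(\sigma)=\dot\sigma|\nabla u|^2$. Hence, for some negligible $e$,
\begin{equation}\label{RG}
\sigma R_G\geq\sigma R_g+2(\sigma-\sigma^{-1})\Delta u+\big(2\sigma^{-2}\dot\sigma-\beta(\sigma-\sigma^{-1})\big)|\nabla u|^2+e .
\end{equation}

\medskip\noindent\emph{Step 2: the boundary.}
The field $\partial_z$ is Killing for $G$, with length
\[
\ell=\sqrt{1+(\sigma^2-1)s^2}\geq1 .
\]
Let $H_G$ be the mean curvature of $\Sigma\times\R$ for $G$. Extend $\nu$ as the gradient of the $g$-distance $d$ to $\Sigma$, and put $v=\langle V,\nu\rangle$. On $\Sigma$ we have $V=v\nu$. The $G$-unit normal to the level sets of $d$ projects to the following vector field on $M$:
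\[
Y=\lambda^{-1}\big(\nu-(1-\sigma^{-2})vV\big),\qquad\lambda^2=1-(1-\sigma^{-2})v^2 .
\]
As $d\mu_G=\sigma\,d\mu_{G_0}$, we have $\sigma H_G=\dv(\sigma Y)$. The field $Y-\lambda\nu$ is tangent to the level sets of $d$ and vanishes on $\Sigma$. Also $\sigma\lambda=\ell+O(d^2)$. Thus $\sigma H_G=\ell H+\partial_\nu\ell$.

On $\Sigma$, the equation $\dv V=h$ reads $\partial_\nu v=h-vH$, and $\partial_\nu u=hv$. Differentiating $\ell^2=\sigma^2-(\sigma^2-1)|V|^2$ gives
\[
\ell\,\partial_\nu\ell=\sigma\dot\sigma s^2\partial_\nu u-(\sigma^2-1)v(h-vH).
\]
The first term is $O(\eps)$. Therefore
\begin{equation}\label{HG}
\ell H_G=\sigma H-(\sigma-\sigma^{-1})\partial_\nu u+O(\eps).
\end{equation}

\medskip\noindent\emph{Step 3: reduction to $M$.}
Let $\hat g$ be the quotient of $G$ by the translations in $z$. Then
\[
\hat g^{-1}=g^{-1}-(1-\sigma^{-2})V\otimes V,\qquad d\mu_{\hat g}=\frac\sigma\ell\,d\mu_g,\qquad|\nabla w|_{\hat g}^2\geq\frac{\ell^2}{\sigma^2}|\nabla w|^2 .
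\]
The metric $\hat g$ induces $\gamma$ on $\Sigma$ and equals $g$ outside $K$. Let $\theta$ be the connection form of the submersion. O'Neill's formulas give
\[
R_G=R_{\hat g}-2\ell^{-1}\Delta_{\hat g}\ell-\tfrac14\ell^2|d\theta|^2,\qquad H_G=H_{\hat g}+\partial_{\hat\nu}\log\ell .
\]
For $w$ in $\W$ or in $1+\W$, an integration by parts yields
\begin{align*}
\E(\ell^{\beta/2}w)&=\int_M\ell^\beta\Big(c_n|\nabla w|_{\hat g}^2+\big(\zeta R_{\hat g}-2\ell^{-1}\Delta_{\hat g}\ell+(2-\beta)|\nabla\log\ell|_{\hat g}^2\big)w^2\Big)d\mu_{\hat g}\\
&\qquad+2\int_\Sigma\ell^\beta(U-H_G)w^2d\mu_\gamma .
\end{align*}
Put $J=\ell^{\beta-1}$. Since $J\ell^2\geq1$, we deduce
\begin{equation}\label{E1}
\E(\ell^{\beta/2}w)\geq\int_M\big(c_n\sigma^{-1}|\nabla w|^2+\zeta J\sigma R_Gw^2\big)d\mu_g+2\int_\Sigma J(\ell U-\ell H_G)w^2d\mu_\gamma .
\end{equation}

\medskip\noindent\emph{Step 4: the quadratic form.}
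We insert \eqref{RG} and \eqref{HG} in \eqref{E1} and discard $R_g\geq0$. Then we use
\begin{multline*}
\int_MJ(\sigma-\sigma^{-1})w^2\Delta u\,d\mu_g=-\int_\Sigma J(\sigma-\sigma^{-1})w^2\partial_\nu u\,d\mu_\gamma\\
-\int_M\big\langle\nabla u,\nabla\big(J(\sigma-\sigma^{-1})w^2\big)\big\rangle d\mu_g .
\end{multline*}
The boundary terms containing $\partial_\nu u$ cancel. Up to an error $O(\eps)\|w\|^2_{L^2(\Sigma)}$, what remains on $\Sigma$ is $2\int_\Sigma J(\ell U-\sigma H)w^2$. This is nonnegative, because $\ell\geq1$, $U\geq0$ and $\sigma\leq\sigma(0)$.

The function $J$ is smooth in $(u,s^2)$ and equals $1$ at $s=0$. Since $hs=\eps$, we get $(J-1)|\nabla u|=O(\eps)$, and $\langle\nabla u,\nabla J\rangle$ is negligible. By \eqref{Negl} we may therefore replace $J$ by $1$ in the interior terms. The resulting integrand is
\[
c_n\sigma^{-1}|\nabla w|^2-4(\sigma-\sigma^{-1})w\langle\nabla w,\nabla u\rangle-\big(2\dot\sigma+\beta(\sigma-\sigma^{-1})\big)w^2|\nabla u|^2 .
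\]
As $c_n\beta=4$, this equals $c_nQ^i(w)$, where $Q^i$ is the form \eqref{Q} with $\tau$ replaced by $\tau_i=\beta(u_i+\eps_i)$. We have proved that
\begin{equation}\label{E2}
\E(\ell^{\beta/2}w)\geq c_n\int_MQ^i(w)\,d\mu_g-C\eps_i\|w\|_{W^{1,2}(K)}^2 .
\end{equation}

\medskip\noindent\emph{Step 5: passage to the limit.}
Let $\rho_i=\exp\big(-\frac12\int_{\tau_i}^\infty(\sigma^2-1)\big)$. These functions are uniformly Lipschitz, uniformly positive, and equal to $1$ outside $K$. By \eqref{Q2}, $Q^i(w)\geq\sigma^{-1}\rho_i^2|\nabla(w/\rho_i)|^2$. The Sobolev inequality then gives, for $\delta\in\{0,1\}$ and $w\in\delta+\W$,
\begin{equation}\label{Coer}
\|\nabla w\|_{L^2(M)}^2+\|w\|_{L^2(K)}^2\leq C\Big(\int_MQ^i(w)\,d\mu_g+\delta\Big).
\end{equation}
By \eqref{E2} and \eqref{Coer}, $\E$ is coercive on $\W$ for large $i$. Lemma \ref{Var} provides $w_i\in1+\W$ with $\E(\ell^{\beta/2}w_i)\leq2(n-1)\om m$. Using \eqref{E2} and \eqref{Coer} again, we find that $(w_i-1)$ is bounded in $\W$ and that
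\[
\limsup_{i\to\infty}\int_MQ^i(w_i)\,d\mu_g\leq\frac{2(n-1)\om}{c_n}\,m=\frac{(n-2)\om}2\,m .
\]
Along a subsequence, $w_i$ converges to some $w$, weakly in $1+\W$ and strongly in $L^2(K)$. By (iii), $w_i\nabla\tau_i\rightharpoonup w\nabla\tau$ in $L^2(K)$, and the coefficients of $Q^i$ converge uniformly. The forms are nonnegative, so lower semicontinuity completes the proof.\hfill$\square$

\section{Proof of Theorem \ref{Main} and its corollaries}\label{Proofs}

Fix $\kappa\in(0,1)$ and define the following functions of $\tau\geq0$:
\begin{gather*}
N=\sqrt{1-(1-\kappa^2)e^{-\tau}},\qquad a=N-\kappa,\qquad b=1-\kappa N,\\
P=a+Nb,\qquad\sigma=\frac{b+Na}P,\qquad f=\frac a{\sqrt P}.
\end{gather*}
Here $0\leq a<b\leq1$ and $N'=(1-N^2)/(2N)$. We have $\sigma(0)=1/\kappa$ and $f(0)=0$, while $f^2\to(1-\kappa)/2$ as $\tau\to\infty$. Moreover
\begin{equation}\label{sigma}
\sigma-1=\frac{(1+\kappa)(1-N)^2}P,\qquad\sigma'=-\frac{(1-\kappa^2)(1-N^2)^2}{NP^2}.
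\end{equation}

\begin{lemma}\label{Squares}
The function $\Theta=P/\sigma-a^2$ is positive, and the form \eqref{Q} satisfies
\[
Q_\sigma(w)=|\nabla(fw)|^2+\Theta\,\big|\nabla(w/\sqrt P)\big|^2 .
\]
In particular, $\sigma$ satisfies \eqref{Profile}.
\end{lemma}

\begin{proof}
We have $P>a(1+N)$ and $b+Na\leq(1+N)^2$, so $\Theta>0$. Let $\chi=P'/(2P)$. The right-hand side is
\[
|f\nabla w+f'w\nabla\tau|^2+(\sigma^{-1}-f^2)\,|\nabla w-\chi w\nabla\tau|^2 .
\]
From $P'=2bN'$ and the definitions, one finds
\[
\chi=\frac{\sigma-N}{2N},\qquad f'+\chi f=\frac{N'}{\sqrt P},\qquad2f(f'+\chi f)=\frac1N-\sigma .
\]
The coefficient of $w\langle\nabla w,\nabla\tau\rangle$ is thus $2f(f'+\chi f)-2\chi/\sigma=\sigma^{-1}-\sigma$, as in \eqref{Q}. The coefficient of $w^2|\nabla\tau|^2$ is $\chi^2/\sigma+N'^2/P-\chi(1/N-\sigma)$. It agrees with the one in \eqref{Q} exactly when
\[
\sigma'=\frac{\sigma(1+N^2-2N\sigma)}{2N^2}-\frac{2N'^2}P .
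\]
This follows from \eqref{sigma} and the identities
\[
1+N^2-2N\sigma=-\frac{\kappa(1-N^2)^2}P,\qquad1+\kappa\sigma=\frac{2N(1-\kappa^2)}P .
\]
The form is therefore nonnegative, and \eqref{Q2} gives \eqref{Profile}.
\end{proof}

The function $\sigma$ is not a profile, since it never reaches $1$. Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. Set
\[
\sigma_k(\tau)=1+\eta(\tau-k)(\sigma(\tau)-1),\qquad f_k(\tau)=f(\min(\tau,k)).
\]
By \eqref{sigma}, $-\sigma'/(\sigma-1)\to2$ as $\tau\to\infty$. So for large $k$ and $\tau\geq k$, the number $x=\sigma_k-1$ is small and $-\sigma_k'\geq\frac32x$. This implies \eqref{Profile} for $\sigma_k$. It also gives, on $\{\tau\geq k\}$,
\begin{align*}
Q_{\sigma_k}(w)&\geq\sigma_k^{-1}|\nabla w|^2-2x|w||\nabla w||\nabla\tau|+\tfrac x4w^2|\nabla\tau|^2\\
&\geq(\sigma_k^{-1}-4x)|\nabla w|^2\geq f(k)^2|\nabla w|^2 ,
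\end{align*}
since $f(k)^2\leq\frac12$ for large $k$. Thus $\sigma_k$ is a profile with $\sigma_k(0)=1/\kappa$, and almost everywhere
\begin{equation}\label{Trunc}
Q_{\sigma_k}(w)\geq|\nabla(f_kw)|^2+\mathbf 1_{\{\tau<k\}}\,\Theta\,\big|\nabla(w/\sqrt P)\big|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
For $\kappa=1$, apply Proposition \ref{Key} with the constant profile $1$. The inequality for $\kappa=0$ follows by letting $\kappa\downarrow0$, and its equality case is Theorem \ref{BHM} with $c=0$. So let $0<\kappa<1$.

Let $w_k$ be given by Proposition \ref{Key} for the profile $\sigma_k$, and put $\psi_k=1-f_kw_k/f(k)$. Then $\psi_k\in\W$ because $u$ is proper, and $\psi_k=1$ on $\Sigma$. By \eqref{Trunc} and \eqref{CapVar},
\begin{multline}\label{Deficit}
(n-2)\om\Big(\frac m2-f(k)^2\,\C\Big)\\
\geq f(k)^2\int_M|\nabla(\psi_k-\phi)|^2d\mu_g+\int_{\{\tau<k\}}\Theta\,\big|\nabla(w_k/\sqrt P)\big|^2d\mu_g .
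\end{multline}
Letting $k\to\infty$ proves \eqref{MainIneq}.

Suppose that equality holds. By \eqref{Deficit}, $\psi_k\to\phi$ in $\W$, and $y_k=w_k/\sqrt P$ satisfies $\nabla y_k\to0$ in $L^2_{\rm loc}$. Let $K'$ be a large connected smooth compact domain, on which $a(\tau)\not\equiv0$. For large $k$ we have $1-\psi_k=ay_k/f(k)$ on $K'$. By the Poincar\'e inequality, $y_k$ differs from a constant by a function tending to zero in $L^2(K')$. Hence $1-\phi$ is a constant multiple of $a(\tau)$ on $K'$, and so on $M$. The limit at infinity determines the constant:
\[
N(\tau)=1-(1-\kappa)\phi .
\]
Therefore $u$ is smooth, and $\nabla u\neq0$ near $\Sigma$ by the Hopf lemma. So $u$ is a classical solution of the flow there, and $H=|\nabla u|$ on $\Sigma$. Differentiating the last identity on $\Sigma$ gives $(1-\kappa)|\nabla\phi|=N'(0)\beta H$, that is,
\[
\beta H=\frac{2\kappa}{1+\kappa}|\nabla\phi| .
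\]
Thus Theorem \ref{BHM} applies with $c=\kappa$, and equality holds in it. So $(M,g)$ is a Schwarzschild exterior. By Appendix \ref{AppSchw}, its lapse on $\Sigma$ is $1-m/\C=\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Eigen}]
Since $m<\C$, Theorem \ref{BHM} shows that $\max H>0$. We may assume that the eigenvalues are positive. For the first estimate take $U=2\lambda_1(\gamma)$ and $\kappa=\max H/U$. For the second take $U=2\lambda_1(H^2\gamma)H$ and $\kappa=H/U$. In both cases the claim is $\kappa\geq1-m/\C$. This follows from Theorem \ref{Main} if $\kappa\leq1$, and from $m\geq0$ if $\kappa>1$. If $m>0$ and equality holds, then $\kappa<1$ and the rigidity statement applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Sup}]
Each term is either negative or, by Theorem \ref{Main} applied to the exterior of $S$, at most $m$. For the coordinate spheres $S_r$ we have $\C(S_r)=(1+o(1))r^{n-2}$. So it suffices to show that
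\begin{equation}\label{LargeSphere}
2\lambda_1(H_{S_r}^2\gamma_{S_r})=1+mr^{2-n}+o(r^{2-n}).
\end{equation}
Consider $T_r=2H^{-1}\D$ on $L^2(S_r,H\,d\mu)$, with $\D$ defined by the inward normal. After rescaling to the unit sphere, $T_r$ differs from the Euclidean operator by a first order operator with coefficients $O(r^{-p})$, where $p$ is the order of decay. The Euclidean operator has eigenvalues $\pm(1+\frac{2j}{n-1})$, $j\geq0$, and its eigenspace for $1$ is the space $\mathcal S$ of constant spinors. Hence the least positive eigenvalues of $T_r$ form a cluster of total multiplicity $\dim\mathcal S$, uniformly separated from the rest of the spectrum.

For a unit $\psi_0\in\mathcal S$ we have $(T_r-1)\psi_0=O(r^{-p})$. So the component of $\psi_0$ outside the cluster has relative size $O(r^{-p})$. It contributes $O(r^{-2p})=o(r^{2-n})$ to the Rayleigh quotient of $T_r-1$. By Witten's expression for the mass as a flux, that quotient is
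\[
\frac{\int_{S_r}\big(2\langle\D\psi_0,\psi_0\rangle-H|\psi_0|^2\big)}{\int_{S_r}H|\psi_0|^2}=\frac{(n-1)\om m+o(1)}{(n-1)\om r^{n-2}(1+o(1))}.
\]
The space $\mathcal S$ projects onto the spectral subspace of the cluster, so \eqref{LargeSphere} follows.
\end{proof}

\section{Conformal changes and the range of $\kappa$}

For $t>0$ let $g_t=(1-(1-t)\phi)^{4/(n-2)}g$. This metric is asymptotically flat with nonnegative scalar curvature, and its capacity potential is $t\phi/(1-(1-t)\phi)$. Its mass, capacity and boundary mean curvature are
\begin{equation}\label{Conf}
\begin{gathered}
m_t=m-2(1-t)\,\C,\qquad\C_t=t\,\C,\\
H_t=t^{-\frac2{n-2}}\Big(H+\frac{2(1-t)}{\beta t}|\nabla\phi|\Big).
\end{gathered}
\end{equation}
The boundary metric is only rescaled, so $t^{-2/(n-2)}U$ is admissible for $g_t$ whenever $U$ is admissible for $g$. Theorem \ref{Main} applied to $g_t$ gives:

\begin{corollary}\label{Mixed}
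Let $U$ be admissible, $\kappa\in[0,1]$ and $t>0$. If $H+\frac{2(1-t)}{\beta t}|\nabla\phi|\leq\kappa U$ on $\Sigma$, then $m\geq\big(2-(1+\kappa)t\big)\,\C$.
\end{corollary}

For $\kappa=1$ and constant $U$ this contains \cite[Theorem 5.1]{Rau}. For $\kappa=0$ and $t=1+c$ it is the inequality of Theorem \ref{BHM}. In that case, if $M$ is spin, an admissible $U$ exists because $\lambda_1(\gamma)>0$ by \cite[Theorem 1.3]{Rau}.

\begin{proof}[Proof of Theorem \ref{Threshold}]
Let $S\subset\R^n$ be a round sphere of dimension $n-2$, let $d$ be the distance to $S$, and put
\[
\Phi(x)=\int_S|x-y|^{2-n}\,dy .
\]
This function is harmonic off $S$ and tends to infinity at $S$. Under rescaling at points of $S$, the field $\nabla\Phi$ converges smoothly, away from the limit plane, to the field of a uniformly charged $(n-2)$-plane. The latter is a constant multiple of $\nabla\log d$.

Hence for large $L$ the level set $\Sigma=\{\Phi=L\}$ is a connected smooth tube around $S$. Its Euclidean mean curvature $H_0$ is positive, and $|\nabla\Phi|\leq C_0H_0$ on it, with $C_0$ independent of $L$. The function $H_0$ satisfies (F), with the solid tube as fill-in. It satisfies (D) by the estimate of \cite{HiMo} quoted in the introduction.

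The Euclidean exterior $M$ of $\Sigma$ has mass zero and capacity potential $\phi=\Phi/L$. Fix $t\in(0,1)$ and consider $(M,g_t)$, for which $U=t^{-2/(n-2)}H_0$ satisfies (D) and (F). By \eqref{Conf},
\[
0<H_t\leq\Big(1+\frac{2C_0}{\beta tL}\Big)U\leq\kappa U
\]
once $L$ is large. On the other hand, $m_t/\C_t=-2(1-t)/t$, which tends to $-\infty$ as $t\to0$.
\end{proof}

\section{A Penrose inequality for non-minimal boundaries}

\begin{proof}[Proof of Theorem \ref{Penrose}]
The case $\kappa=1$ is contained in Theorem \ref{Main}, and $\kappa=0$ is a limit of the others. So let $0<\kappa<1$, and let $N$ be as in Section \ref{Proofs}. Fix $T>0$ and $\kappa'\in(N(T),1)$. In this proof $\sigma_k$, $f$ and $f_k$ are the functions of Section \ref{Proofs} built from $\kappa'$.

Condition \eqref{Profile} says that $\vartheta=e^\tau(1-\sigma^{-2})$ is nonincreasing. For the function $\sigma_k(\tau-T)$ on $[T,\infty)$, we have
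\[
\vartheta(T)=e^T(1-\kappa'^2)<1-\kappa^2,
\]
and $\vartheta'(T)<0$ by \eqref{sigma}. So $\vartheta$ extends to a smooth nonincreasing function on $[0,\infty)$ with $\vartheta(0)\leq1-\kappa^2$. This defines a profile $\tilde\sigma$ with $\tilde\sigma(0)\leq1/\kappa$.

Let $w$ be given by Proposition \ref{Key} for $\tilde\sigma$. The function equal to $1$ on $E_T=\{\tau\leq T\}$ and to $1-f_k(\tau-T)w/f(k)$ elsewhere is a test function for the capacity of $E_T$. We use \eqref{Trunc} outside $E_T$ and $Q_{\tilde\sigma}\geq0$ on $E_T$. Letting $k\to\infty$ and then $\kappa'\downarrow N(T)$, we obtain
\begin{equation}\label{CapT}
m\geq\big(1-N(T)\big)\,\C(E_T).
\end{equation}

We now use three properties of the weak flow \cite[Property 1.4, Lemmas 1.6 and 7.1]{HI}. For $t>0$, the set $\{u<t\}$ together with the region inside $\Sigma$ is a minimizing hull. The quantity $e^{-t}|\partial\{u<t\}|$ is constant for $t>0$, and so it is at least $\mathcal A$. Up to additive constants, the blow-downs of $u$ converge locally uniformly to $(n-1)\log r$.

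By the last property, there are radii $r_T\to\infty$ such that the level set $\{\tau=T\}$ lies between coordinate spheres of radii $(1\pm o(1))r_T$. Thus $\C(E_T)\geq(1-o(1))r_T^{n-2}$. The first two properties give
\[
e^{T/\beta}\mathcal A\leq(1+o(1))\,\om r_T^{n-1}.
\]
Consequently $\C(E_T)\geq(1-o(1))\,e^T(\mathcal A/\om)^\beta$. Since $1-N(T)\sim\frac12(1-\kappa^2)e^{-T}$, the theorem follows from \eqref{CapT} as $T\to\infty$.
\end{proof}

\appendix

\section{Mass and capacity}\label{AppMass}

We call a connected manifold $(M^n,g)$ asymptotically flat if the complement of a compact set is diffeomorphic to $\R^n$ minus a ball and, in this chart,
\[
g_{ij}=\delta_{ij}+O_2(r^{-p}),\qquad R_g=O(r^{-p'}),
\]
where $r=|x|$, $p>(n-2)/2$ and $p'>n$. These are the conventions of \cite{HM}. With $\om$ the area of the unit sphere, the ADM mass is
\[
m=\frac1{2(n-1)\om}\lim_{r\to\infty}\int_{S_r}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}r .
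\]
The boundary capacity potential $\phi$ is the harmonic function equal to $1$ on $\Sigma$ and tending to $0$ at infinity. The capacity is defined by $(n-2)\om\,\C=\int_M|\nabla\phi|^2d\mu_g$, and $\phi=\C r^{2-n}+o_2(r^{2-n})$. If $\psi\in\W$ equals $1$ on $\Sigma$, then
\begin{equation}\label{CapVar}
\int_M|\nabla\psi|^2d\mu_g=(n-2)\om\,\C+\int_M|\nabla(\psi-\phi)|^2d\mu_g .
\end{equation}
For a compact set $E\supset\Sigma$, we let $(n-2)\om\,\C(E)$ be the infimum of the energy of the functions in $\W$ equal to $1$ on $E$.

\section{The Schwarzschild exteriors}\label{AppSchw}

Let $m>0$ and $r_0^{n-2}\geq m/2$. On $\{r\geq r_0\}\subset\R^n$, the Schwarzschild metric and its lapse function are
\[
g_m=\Big(1+\frac m{2r^{n-2}}\Big)^{\frac4{n-2}}\delta,\qquad N_m=\frac{2r^{n-2}-m}{2r^{n-2}+m}.
\]
Put $\kappa=N_m(r_0)\in[0,1)$. The boundary is an outer minimizing round sphere, of radius $\varrho$ say, and
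\[
H=\kappa\,\frac{n-1}\varrho,\qquad\kappa^2=1-\frac{2m}{\varrho^{n-2}},\qquad\lambda_1(\gamma)=\frac{n-1}{2\varrho}.
\]
The constant $U=(n-1)/\varrho$ satisfies (D), and it satisfies (F) with a Euclidean ball as fill-in. The lapse is harmonic, so $\phi=(1-N_m)/(1-\kappa)$ and $\C=m/(1-\kappa)$. Thus equality holds in Theorems \ref{Main} and \ref{Penrose}. The function $N$ of Section \ref{Proofs} is this lapse, written in terms of $\tau$.

\begin{thebibliography}{MMT20}

\bibitem[B\"ar92]{Bar92} C.~B\"ar. Lower eigenvalue estimates for Dirac operators. \emph{Math. Ann.}, 293:39--46, 1992.

\bibitem[B\"ar98]{Bar98} C.~B\"ar. Extrinsic bounds for eigenvalues of the Dirac operator. \emph{Ann. Global Anal. Geom.}, 16:573--596, 1998.

\bibitem[Bar86]{Bar86} R.~Bartnik. The mass of an asymptotically flat manifold. \emph{Comm. Pure Appl. Math.}, 39:661--693, 1986.

\bibitem[Bar93]{Bar93} R.~Bartnik. Quasi-spherical metrics and prescribed scalar curvature. \emph{J. Differential Geom.}, 37:31--71, 1993.

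\bibitem[BC05]{BC} R.~Bartnik and P.~T. Chru\'sciel. Boundary value problems for Dirac-type equations. \emph{J. Reine Angew. Math.}, 579:13--73, 2005.

\bibitem[BZ26]{BZ} Y.~Bi and J.~Zhu. Riemannian Penrose inequality in all dimensions. arXiv:2605.00680, 2026.

\bibitem[Bra01]{Bray} H.~L. Bray. Proof of the Riemannian Penrose inequality using the positive mass theorem. \emph{J. Differential Geom.}, 59:177--267, 2001.

\bibitem[BK11]{BK} H.~L. Bray and M.~A. Khuri. P.D.E.'s which imply the Penrose conjecture. \emph{Asian J. Math.}, 15:557--610, 2011.

\bibitem[BL09]{BL} H.~L. Bray and D.~A. Lee. On the Riemannian Penrose inequality in dimensions less than eight. \emph{Duke Math. J.}, 148:81--106, 2009.

\bibitem[BM08]{BM} H.~L. Bray and P.~Miao. On the capacity of surfaces in manifolds with nonnegative scalar curvature. \emph{Invent. Math.}, 172:459--475, 2008.

\bibitem[BN04]{BN} H.~L. Bray and A.~Neves. Classification of prime 3-manifolds with $\sigma$-invariant greater than $\mathbb{RP}^3$. \emph{Ann. of Math.}, 159:407--424, 2004.

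\bibitem[BW26]{BW} S.~Brendle and Y.~Wang. A dimension descent scheme for the positive mass theorem in arbitrary dimension. arXiv:2604.08473, 2026.

\bibitem[Her97]{Her97} M.~Herzlich. A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds. \emph{Comm. Math. Phys.}, 188:121--133, 1997.

\bibitem[Her02]{Her02} M.~Herzlich. Minimal surfaces, the Dirac operator and the Penrose inequality. \emph{S\'emin. Th\'eor. Spectr. G\'eom.}, 20:9--16, 2002.

\bibitem[HM14]{HiMo} O.~Hijazi and S.~Montiel. A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type. \emph{Asian J. Math.}, 18:489--506, 2014.

\bibitem[HMZ01]{HMZ} O.~Hijazi, S.~Montiel, and X.~Zhang. Dirac operator on embedded hypersurfaces. \emph{Math. Res. Lett.}, 8:195--208, 2001.

\bibitem[HM20]{HM} S.~Hirsch and P.~Miao. A positive mass theorem for manifolds with boundary. \emph{Pacific J. Math.}, 306:185--201, 2020.

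\bibitem[HI01]{HI} G.~Huisken and T.~Ilmanen. The inverse mean curvature flow and the Riemannian Penrose inequality. \emph{J. Differential Geom.}, 59:353--437, 2001.

\bibitem[Jau13]{Jau} J.~L. Jauregui. Fill-ins of nonnegative scalar curvature, static metrics, and quasi-local mass. \emph{Pacific J. Math.}, 261:417--444, 2013.

\bibitem[MMT20]{MMT} C.~Mantoulidis, P.~Miao, and L.-F. Tam. Capacity, quasi-local mass, and singular fill-ins. \emph{J. Reine Angew. Math.}, 768:55--92, 2020.

\bibitem[MM19]{McM} S.~McCormick and P.~Miao. On a Penrose-like inequality in dimensions less than eight. \emph{Int. Math. Res. Not.}, 2019(7):2069--2084, 2019.

\bibitem[Mia02]{Miao02} P.~Miao. Positive mass theorem on manifolds admitting corners along a hypersurface. \emph{Adv. Theor. Math. Phys.}, 6:1163--1182, 2002.

\bibitem[Mia22]{Miao22} P.~Miao. Mass, capacitary functions, and the mass-to-capacity ratio. arXiv:2207.03467, 2022.

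\bibitem[Rau22]{Rau} S.~Raulot. First boundary Dirac eigenvalue and boundary capacity potential. arXiv:2206.13286, 2022.

\bibitem[SY79]{SY79} R.~Schoen and S.-T. Yau. On the proof of the positive mass conjecture in general relativity. \emph{Comm. Math. Phys.}, 65:45--76, 1979.

\bibitem[SY22]{SY22} R.~Schoen and S.-T. Yau. Positive scalar curvature and minimal hypersurface singularities. \emph{Surveys in Differential Geometry}, 24:441--480, 2022.

\bibitem[ST02]{ST} Y.~Shi and L.-F. Tam. Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature. \emph{J. Differential Geom.}, 62:79--125, 2002.

\bibitem[Wit81]{Wit} E.~Witten. A new proof of the positive energy theorem. \emph{Comm. Math. Phys.}, 80:381--402, 1981.

\end{thebibliography}

\end{document}
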